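\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Du Val surfaces of Kodaira dimension at most zero]{Liftability of Du Val surfaces of Kodaira dimension at most zero in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
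\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We determine, in every positive characteristic, which projective surfaces with Du Val singularities and Kodaira dimension at most zero fail to be log liftable over the ring of Witt vectors. Kawakami and Nagaoka did this when the anti-canonical divisor is ample. Apart from their four del Pezzo types, the minimal examples are supersingular K3 surfaces singled out by two numerical inequalities, Enriques surfaces in characteristic two which are supersingular or whose logarithmic $1$-form vanishes along a half-fiber, and a short list of bielliptic and quasi-bielliptic surfaces. In characteristic greater than $19$, the only minimal examples are the K3 surfaces of total Milnor number $20$.
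\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{Du Val surface} we mean a normal projective surface $X$ with at worst Du Val singularities over an algebraically closed field $k$ of characteristic $p>0$. We write $\pi\colon Y\to X$ for the minimal resolution, $E$ for its reduced exceptional divisor, and $\Dyn(X)$ for the Dynkin type of $E$. The Kodaira dimension $\kappa(X)$ is that of $Y$.

\begin{defn}[{cf.~\cite[Definitions 1.1 and 1.2]{KN}}]
The surface $X$ is \emph{log liftable over $W(k)$} if there is a smooth projective $W(k)$-scheme with closed fiber $Y$ on which every component of $E$ extends to a divisor flat over $W(k)$. Otherwise $X$ \emph{satisfies} (NL).
\end{defn}

Log liftability excludes several pathologies. For instance, it implies that $H^1(X,\sO_X(-H))=0$ for every ample $\Z$-divisor $H$ \cite[Proposition 3.4]{KN}. Kawakami and Nagaoka \cite[Theorem 1.7 (1)]{KN} proved that, when $-K_X$ is ample, $X$ satisfies (NL) exactly when
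\begin{equation}\label{eq:KN}
(p,\Dyn(X))=(3,4A_2),\ (2,4A_1+D_4),\ (2,8A_1),\ \text{or}\ (2,7A_1).
\end{equation}

In this paper, the ampleness of $-K_X$ is weakened to $\kappa(X)\le 0$, and no restriction is placed on $p$. In particular, all Du Val surfaces with nef or pseudo-effective anti-canonical divisor are covered. The answer involves the following invariants.

\begin{defn}\label{def:inv}
\begin{enumerate}
\item Suppose that $Y$ is a supersingular K3 surface. Put $N=\Pic Y$, and let $\sigma(Y)$ be the Artin invariant, so that $\disc N=-p^{2\sigma(Y)}$. For a primitive sublattice $M\subset N$, we set
\[
\delta(M)=\dim_{\FF_p}\{x\in M/pM\mid x\cdot y\equiv 0 \bmod p\ \text{ for all } y\in N\}.
\]
We write $\delta(X)=\delta(\overline R)$, where $\overline R$ is the primitive closure of the lattice $R$ spanned by the components of $E$.
\item Suppose that $p=2$ and $Y$ is a classical Enriques surface. Put $\eta=dg/g$, where $g$ is a rational function whose divisor is twice a canonical divisor. This is a non-zero regular $1$-form. We write $D(X)$ for the divisorial part of the zero scheme of $\eta$, \emph{regarded as a section of} $\Omega^1_Y(\log E)$.
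\end{enumerate}
\end{defn}

Recall that a \emph{half-fiber} on an Enriques surface is a divisor $F$ such that $2F$ is a fiber of a genus one fibration. Recall also that a bielliptic or quasi-bielliptic surface is a quotient $(B\times C)/G$. Here $B$ is an elliptic curve, $C$ is an elliptic curve or a cuspidal cubic, and $G\subset B$ is a finite subgroup scheme acting faithfully on $C$ \cite{BM2,BM3}. The main result is as follows.

\begin{thm}\label{main}
Let $X$ be a Du Val surface with $\kappa(X)\le 0$. Let $X_0$ be any output of a $K_X$-minimal model program, and $Y_0$ its minimal resolution. Then $X$ satisfies \textup{(NL)} if and only if one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] $X_0$ is a Du Val del Pezzo surface listed in \eqref{eq:KN}.
\item[\textup{(2)}] $Y_0$ is a supersingular K3 surface, and
\[
\sigma(Y_0)\le\delta(X_0)\quad\text{or}\quad \sigma(Y_0)\ge\rho(X_0)-1.
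\]
\item[\textup{(3)}] $p=2$, and $Y_0$ is either a supersingular Enriques surface, or a classical Enriques surface such that $D(X_0)$ contains a half-fiber.
\item[\textup{(4)}] $X_0=(B\times C)/G$ is quasi-bielliptic with $\alpha_p\subset G$, or bielliptic with $(p,G)=(2,\Z/4\Z)$, $(3,\Z/3\Z)$, or $(3,\Z/6\Z)$.
\end{enumerate}
\end{thm}

For $p\ge5$, only case (2) survives. It has a particularly simple form in large characteristic.

\begin{cor}\label{large}
In the situation of Theorem \ref{main}, suppose that $p>19$. Then $X$ satisfies \textup{(NL)} if and only if $Y_0$ is a K3 surface and $Y_0\to X_0$ contracts exactly $20$ curves.
\end{cor}

The bound is sharp: for each $p\le19$, there is a K3 surface which satisfies (NL) and has a single singular point, of Milnor number at most $18$ (Example \ref{eg:one}).

\begin{rem}
The surfaces of Corollary \ref{large} exist for infinitely many $p$; see \cite{SZ} or Example \ref{eg:20}. They have to be excluded from \cite[Theorem 1.3 (3) and Proposition 3.3]{Kaw}, where log liftability is asserted for $p>19$ when $X$ is Du Val and $K_X\equiv0$. The formal lifting constructed there does exist, but for these surfaces it cannot be algebraized.
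\end{rem}

\begin{rem}
Theorem \ref{main} concerns liftings over $W(k)$ itself. We do not treat ramified extensions of $W(k)$. Nor do we decide which of the new surfaces violate the Kodaira vanishing theorem.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:pre} collects facts on liftings of line bundles. In Section \ref{sec:mmp}, we pass from $X$ to $X_0$, which reduces the case $\kappa(X)=-\infty$ to \eqref{eq:KN}. In Section \ref{sec:K3}, we determine the primitive sublattices of the Picard lattice of a supersingular K3 surface which lift over $W(k)$. The first inequality in (2) is the obstruction to a formal lifting, and the second is the obstruction to its algebraization.

Section \ref{sec:Enr} deals with Enriques surfaces. The main difficulty is the classical case in characteristic two, where the obstruction space of a liftable pair $(Y,E)$ can be non-zero. When this happens, we show that $E$ lies in fibers of a genus one fibration, and we replace it by an unobstructed configuration whose liftings also lift $E$. The remaining surfaces are treated in Section \ref{sec:biell}. In Section \ref{sec:proof}, we finish the proofs and give examples.

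\subsection{Related results}
For klt del Pezzo surfaces, log liftability in characteristic $p>5$ is due to Lacini \cite{Lac} and Arvidsson--Bernasconi--Lacini \cite{ABL}. Nagaoka \cite{Nag} settled the rank one case for $p=5$. Kawakami \cite{Kaw} studied pairs of non-positive Iitaka dimension in large characteristic. Bernasconi--Brivio--Kawakami--Witaszek \cite{BBKW} proved that globally $F$-split surfaces are log liftable.

A K3 surface of finite height lifts over $W(k)$ with its whole Picard group, by Lieblich--Maulik \cite{LM}. For supersingular K3 surfaces, Deligne \cite{Del} and Ogus \cite{Ogus} treated one line bundle, and Lieblich--Olsson \cite{LO} lifted lattices of rank at most ten over possibly ramified rings. The linear algebra in Lemma \ref{lem:ker} is that of Ogus's characteristic subspaces.

When $E=0$, the classical surfaces in (3) are the exceptional Enriques surfaces of Ekedahl--Shepherd-Barron \cite{ESB}. Schr\"oer \cite{Sch} deduced from \cite{DI} that they do not lift to $W_2(k)$, and Proposition \ref{prop:nec} is a logarithmic version of his result. He also proved non-liftability for some of the surfaces in (4). Deformations of bielliptic surfaces were studied by Partsch \cite{Par}. Lemma \ref{lem:char} is modeled on the Riemann--Roch argument by which Pappas \cite{Pap} showed that the Hodge bundle of a family of Enriques surfaces is torsion.

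\subsection{Notation}
We use the following notation.
\begin{itemize}
\item $W=W(k)$ and $W_n=W/p^nW$. A \emph{lifting} is projective over $W$. A \emph{formal lifting} of $Y$ is a compatible system $(Y_n)_{n\ge1}$ of flat $W_n$-schemes with $Y_1=Y$.
\item $\Fr$: the absolute Frobenius morphism.
\item $\rho(X)$: the Picard rank of $X$.
\item $M^\vee$, $M_k$: the dual of a lattice $M$, and $M\otimes k$. Root lattices are negative definite.
\item A divisor $D$ \emph{contains} $D'$ if $D-D'$ is effective. An \emph{ADE configuration} is a reduced negative definite divisor consisting of $(-2)$-curves.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Liftings of line bundles}
Let $(Y_n)$ be a formal lifting of a smooth projective surface $Y$. It is algebraizable once an ample line bundle lifts. An effective divisor $C$ with $H^1(Y,\sO_Y(C))=0$ lifts once $\sO_Y(C)$ does. This applies to $(-2)$-curves on K3 surfaces.

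The map $a\mapsto 1+p^na$ gives an exact sequence
\begin{equation}\label{eq:pic}
0\to H^1(Y,\sO_Y)\to\Pic Y_{n+1}\to\Pic Y_n\to H^2(Y,\sO_Y).
\end{equation}
Modulo $p^{n+2}$, we have
\begin{equation}\label{eq:power}
(1+p^na)^p\equiv
\begin{cases}1+p^{n+1}(a+a^2)&\text{if }(p,n)=(2,1),\\ 1+p^{n+1}a&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:tors}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] Suppose that $H^1(Y,\sO_Y)=0$, and that $p>2$ or $\Fr=0$ on $H^2(Y,\sO_Y)$. If a positive power of $L\in\Pic Y$ lifts to $(Y_n)$, then so does $L$.
\item[\textup{(2)}] If a non-trivial torsion line bundle on $(Y_n)$ is trivial on $Y$, then $p=2$ and $H^1_{\textup{\'et}}(Y,\Z/2\Z)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Liftings of line bundles are unique by \eqref{eq:pic}. Suppose that $L$ lifts to $Y_n$ and has obstruction $o\ne0$ in $H^2(Y,\sO_Y)$. For a prime $\ell\ne p$, the obstruction for $L^\ell$ is $\ell o\neq0$. The bundle $L^p$ lifts to $Y_{n+1}$. By \eqref{eq:power}, its next obstruction is $o$, or $o+\Fr(o)=o$ when $(p,n)=(2,1)$. Thus no prime power of a non-liftable bundle lifts, and the assertion follows.

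(2): We may assume that the order is a prime $\ell$. Let $n$ be maximal such that the bundle is trivial on $Y_n$. Its restriction to $Y_{n+1}$ is a non-zero class $a\in H^1(Y,\sO_Y)$, so $\ell=p$. Its $p$-th power is trivial on $Y_{n+2}$. Hence \eqref{eq:power} forces $p=2$ and $\Fr(a)=a$. Now use the Artin--Schreier sequence.
\end{proof}

\subsection{Chern classes}\label{subsec:chern}
Let $Y$ be a K3 surface or an abelian surface, and put $N=\NS(Y)$. Let
\[
c\colon N_k\to H^1(Y,\Omega^1_Y),\qquad c_{\dR}\colon N_k\to H^2_{\dR}(Y)
\]
be the $k$-linear Chern class maps. Let $\varphi$ be the bijection $L\otimes\lambda\mapsto L\otimes\lambda^p$ of $N_k$. A $\varphi$-stable subspace of $N_k$ is spanned by elements of $N/pN$. The Hodge and conjugate spectral sequences of $Y$ degenerate. Writing $\Fil$ and $\Fil_{\mathrm{con}}$ for the resulting filtrations, we have the following facts \cite[\S1]{Ogus}.
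\begin{enumerate}
\item[(C1)] The map $c_{\dR}$ takes values in $\Fil^1$, and induces $c$ modulo the line $\Fil^2$.
\item[(C2)] The map $c_{\dR}$ takes values in $\Fil^1_{\mathrm{con}}$. The Cartier isomorphism $\Fil^1_{\mathrm{con}}/\Fil^2_{\mathrm{con}}\cong H^1(Y,\Omega_Y^1)$ sends $c_{\dR}(\varphi x)$ to $c(x)$.
\item[(C3)] The map $c_{\dR}$ is injective on $N/pN$. Hence its kernel contains no non-zero $\varphi$-stable subspace.
\end{enumerate}

\begin{lem}\label{lem:KS}
If $c(L_1),\dots,c(L_m)$ are linearly independent, then $Y$ has a formal lifting to which all $L_i$ lift.
\end{lem}

\begin{proof}
Suppose that $Y$ and the $L_i$ are lifted over $W_n$. Deformations of $Y$ are unobstructed, so we can choose $Y_{n+1}$. Changing it by $v\in H^1(Y,T_Y)$ changes the obstruction for $L_i$ by $\pm v\cup c(L_i)\in H^2(Y,\sO_Y)$. This pairing is perfect by Serre duality. Hence a suitable $v$ kills all the obstructions.
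\end{proof}

\section{Reduction to minimal models}\label{sec:mmp}
In this section, we check that (NL) is unaffected by the minimal model program.

\begin{lem}\label{lem:mmp}
Let $X$ be a Du Val surface and $X\to X'$ a birational contraction of a $K_X$-negative extremal ray. Then $X'$ is Du Val. Moreover, $X$ is log liftable over $W$ if and only if $X'$ is.
\end{lem}

\begin{proof}
The strict transform $C\subset Y$ of the contracted curve is a $(-1)$-curve, and $C+E$ is negative definite. We have $C\cdot E\le1$. Otherwise, there would be components $E_1,E_2$ of $E$, possibly equal, with $(2C+E_1+E_2)^2\ge0$.

Let $g\colon Y\to Y'$ contract $C$. If $C\cdot E=0$, then $Y'$ is the minimal resolution of $X'$, and we put $E'=g(E)$. If $C$ meets a component $E_1$, then $g(E_1)$ is a $(-1)$-curve and $E'=g(E-E_1)$ is an ADE configuration. Their union is negative definite, so we can repeat the construction. It ends with the minimal resolution of $X'$, which is therefore Du Val.

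It remains to compare $(Y,E)$ and $(Y',E')$. A $(-1)$-curve extends to every lifting, since $H^1$ of its normal bundle vanishes. It can be blown down there: if $\mathcal H$ is sufficiently ample and $\cC$ lifts $C$, then $\mathcal H((\mathcal H\cdot C)\cC)$ defines the contraction to a smooth projective $W$-scheme. Thus a lifting of $(Y,E)$ gives one of $(Y',E')$. Conversely, a lifting of $(Y',E')$ also lifts $g(E)$. The point $g(C)$ lies on at most one component of $g(E)$. We lift it to a section, inside the lifting of that component if there is one, and blow up this section.
\end{proof}

\begin{prop}\label{prop:ruled}
Theorem \ref{main} holds when $\kappa(X)=-\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mmp}, we may assume that $X=X_0$. If $X$ is del Pezzo, we apply \eqref{eq:KN}. Otherwise, $Y$ is an iterated blow-up of a $\PP^1$-bundle over a curve, and $E$ lies in fibers. Curves, vector bundles on them, and their points lift over $W$. So the $\PP^1$-bundle lifts together with any finite set of fibers. We then lift the blow-ups one at a time, choosing each center as a section of the smallest stratum of the lifted normal crossing divisor that contains the given point. Hence $X$ is log liftable.
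\end{proof}

\section{K3 surfaces}\label{sec:K3}
In this section, $Y$ is a K3 surface and $N=\Pic Y$. If $Y$ has finite height, then $c$ is injective and $Y$ has a lifting to which all of $N$ lifts \cite[\S4, Corollary 4.2]{LM}. In this case $X$ is log liftable over $W$.

From now on, let $Y$ be supersingular. Then $N$ has rank $22$ by the Tate conjecture \cite{MP,KMP,IIK}, and $N^\vee/N\cong(\Z/p\Z)^{2\sigma}$ with $\sigma=\sigma(Y)\ge1$ \cite{Art,RS}. Put
\[
V=pN^\vee/pN\subset N/pN.
\]
This space has dimension $2\sigma$ and carries the non-degenerate form $(x\cdot y)/p \bmod p$. For a primitive sublattice $M$, we have $\delta(M)=\dim(V\cap M/pM)$.

\begin{lem}\label{lem:ker}
The kernel of $c$ is a subspace of $V_k$ of dimension $\sigma+1$. For an $\FF_p$-subspace $U\subset V$, we have $U_k\cap\ker c=0$ if and only if $\dim U<\sigma$.
\end{lem}

\begin{proof}
The lattice $\mathbf H=H^2_{\mathrm{cris}}(Y/W)$ is self-dual, lies between $N\otimes W$ and $N^\vee\otimes W$, and reduces to $H^2_{\dR}(Y)$. Hence
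\[
Q:=\ker c_{\dR}=p\mathbf H/p(N\otimes W)
\]
is a subspace of $V_k$ with $Q^\perp=Q$. By (C1) and (C2), $\ker c$ contains $Q+\varphi^{-1}Q$ and has dimension at most $\sigma+1$. By (C3), $\varphi^{-1}Q\ne Q$. Thus $\ker c=Q+\varphi^{-1}Q$ has dimension $\sigma+1$. In particular, it meets $U_k$ non-trivially if $\dim U\ge\sigma$.

Since $Q\cap\varphi^{-1}Q$ is a hyperplane of $Q$, the space $\bigcap_{i=0}^{j}\varphi^{-i}Q$ has dimension at least $\sigma-j$. So there is $e\ne0$ with $e,\varphi e,\dots,\varphi^{\sigma-1}e\in Q$. These vectors form a basis of $Q$, as a linear relation would produce a non-zero $\varphi$-stable subspace of $Q$. The span of all $\varphi^ie$ is $\varphi$-stable and contains $Q$. Its orthogonal complement is a $\varphi$-stable subspace of $Q$, hence zero.

It follows that the iterates of $e'=\varphi^{-1}e$ span $V_k$, and the first $\sigma+1$ of them span $\ker c$. The iterates also span $(V/U)_k$, so the first $\dim(V/U)$ of them are independent there. If $\dim U<\sigma$, then $\ker c$ therefore injects into $(V/U)_k$.
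\end{proof}

\begin{prop}\label{prop:lattice}
For a primitive sublattice $M\subset N$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] All line bundles in $M$ lift to some formal lifting of $Y$.
\item[\textup{(2)}] All line bundles in $M$ lift to some lifting of $Y$ over $W_2$.
\item[\textup{(3)}] The map $c$ is injective on $M_k$.
\item[\textup{(4)}] $\delta(M)<\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:ker} gives (3) $\Leftrightarrow$ (4), Lemma \ref{lem:KS} gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is clear.

Assume (2). Following \cite[\S2]{DI}, take an affine open cover $\{U_i\}$ of $Y_2$ with liftings $\Fr_i$ of Frobenius. Define $p$-linear maps on $\Omega^1_Y$ by
\[
\zeta_i=p^{-1}\Fr_i^*,\qquad h_{ij}(da)=p^{-1}(\Fr_j^*\wt a-\Fr_i^*\wt a),
\]
where $\wt a$ lifts $a$. Sending a cocycle $(\omega_{ij})$ to the \v Cech--de Rham cocycle $(\zeta_i\omega_{ij},h_{ij}\omega_{jl})$ gives a $p$-linear map $s\colon H^1(Y,\Omega^1_Y)\to H^2_{\dR}(Y)$.

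Let $L\in M$, and let $\wt g_{ij}$ be transition functions of a lifting of $L$. Write $\Fr_i^*\wt g_{ij}=\wt g_{ij}^{\,p}(1+pu_{ij})$. Taking $\dlog$, and using $\wt g_{jl}=\wt g_{il}/\wt g_{ij}$, we obtain
\[
\zeta_i(\dlog g_{ij})=\dlog g_{ij}+du_{ij},\qquad h_{ij}(\dlog g_{jl})=u_{jl}-u_{il}+u_{ij}.
\]
So the cocycles for $s(c(L))$ and $c_{\dR}(L)$ differ by the total coboundary of $(u_{ij})$. Consequently $s(c(x))=c_{\dR}(\varphi x)$ for all $x\in M_k$. For $J=M_k\cap\ker c$, this gives
\[
\varphi J\subset M_k\cap\ker c_{\dR}\subset J.
\]
Hence $J$ is a $\varphi$-stable subspace of $\ker c_{\dR}$, and $J=0$ by (C3).
\end{proof}

\begin{thm}\label{thm:K3}
If $Y$ is a supersingular K3 surface, then $X$ is log liftable over $W$ if and only if $\delta(X)<\sigma\le\rho(X)-2$.
\end{thm}

\begin{proof}
The lattice $\overline R$ has rank $r=22-\rho(X)$. By Lemma \ref{lem:ker}, the map $c$ has rank $21-\sigma$. So the second inequality says that $c$ has rank greater than $r$.

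Suppose that $(Y,E)$ has a lifting, and let $M\subset N$ consist of the line bundles which extend to it. As $\Fr=0$ on $H^2(Y,\sO_Y)$, Lemma \ref{lem:tors} (1) shows that $M$ is primitive. It contains $\overline R$ and an ample class, so its rank exceeds $r$. By Proposition \ref{prop:lattice}, $c$ is injective on $M_k$, and $\delta(X)\le\delta(M)<\sigma$. Both inequalities follow.

Conversely, suppose that they hold. Then $c$ is injective on $\overline R_k$, and some $L\in N$ satisfies $c(L)\notin c(\overline R_k)$. Adding $p$ times a sufficiently ample class, we may assume that $L$ is ample. Apply Lemma \ref{lem:KS} to $L$ and a basis of $\overline R$. The resulting formal lifting is algebraizable, and the components of $E$ extend to it.
\end{proof}

\begin{rem}
The cokernel of $N\to\overline R^\vee$ is a quotient of $N^\vee/N$, and has order $p^{\delta(X)}$. Since $\Pic X=R^\perp$, computing the index of $\Pic X\oplus\overline R$ in $N$ gives
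\[
|\disc\Pic X|=p^{2(\sigma-\delta(X))}\,|\disc\overline R|.
\]
Thus $\delta(X)<\sigma$ is equivalent to $|\disc\Pic X|>|\disc\overline R|$.
\end{rem}

\section{Enriques surfaces}\label{sec:Enr}
In this section, $Y$ is an Enriques surface and $E=\sum_{i=1}^rE_i$.

\subsection{Odd characteristic}
Suppose that $p>2$. We begin with a restriction on vector fields.

\begin{lem}\label{lem:char}
Every global vector field on $X$ acts trivially on $H^0(X,\omega_X^{2})$.
\end{lem}

\begin{proof}
The automorphism group scheme of $X$ acts on this line through a character $\chi$. Suppose that $d\chi(\theta)\neq0$. The restricted Lie algebra generated by $\theta$ is the sum of a $p$-nilpotent part, which is killed by $d\chi$, and a part spanned by elements equal to their $p$-th powers. So we may assume that $\theta^p=\theta$. Then $\mu_p$ acts on $X$, and $\chi|_{\mu_p}$ is non-trivial.

Take a non-trivial $\mu_p$-torsor $B'\to B$ over an ordinary elliptic curve, and consider
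\[
f\colon Z=(B'\times X)/\mu_p\to B.
\]
The line bundle $\omega=\omega_{Z/B}$ satisfies $\omega^2=f^*\mathcal L$. Here $\mathcal L$ is associated with the torsor and $\chi$, so it has order $p$ in $\Pic B$. We have $Rf_*\sO_Z=\sO_B$, and $Rf_*\omega=\sO_B[-2]$ by duality. Therefore
\[
\det Rf_*\omega^n\cong\mathcal L^{\lfloor n/2\rfloor}.
\]
In the Grothendieck group of coherent sheaves on the threefold $Z$, multiplication by $[\omega]-1$ lowers the filtration by dimension of support. Hence $([\omega]-1)^4[\sO_Z]=0$. Applying $\det Rf_*$, we find that $\mathcal L^{2-4+6}=\mathcal L^4$ is trivial. This is impossible for odd $p$.
\end{proof}

\begin{prop}\label{prop:odd}
If $p>2$, then $X$ is log liftable over $W$.
\end{prop}

\begin{proof}
Let $\tau\colon\wt Y\to Y$ be the K3 cover, and put $N=\Pic\wt Y$. The covering involution acts by $-1$ on a generator $\omega$ of $H^0(\wt Y,\Omega^2)$. Write $\tau^*E_i=E_i'+E_i''$, with the labels chosen so that $\sum E_i'$ and $\sum E_i''$ are disjoint. The classes $E_i'-E_i''$ span a lattice $R^-\cong R(2)$. Let $M$ be its primitive closure in $N$.

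We claim that $J=M_k\cap\ker c$ is zero. Suppose not. Then $\wt Y$ is supersingular, and $J\subset(V\cap M/pM)_k$ by Lemma \ref{lem:ker}. If $c_{\dR}(J)=0$, then $\varphi^{-1}J\subset J$ by (C2), contrary to (C3). So there is $x\in J$ with $c_{\dR}(x)\ne0$.

Next, we check that $V\cap M/pM$ lies in the image of $R^-$. We localize all lattices at $p$. Then
\[
M\cap pN^\vee\subset pM^\vee\subset p(R^-)^\vee.
\]
As $r\le9$ and $p$ is odd, the last lattice is contained in $R^-$ unless $p=3$ and $R=A_8$ or $A_8+A_1$. In those cases $(R^-)^\vee/R^-\cong\Z/9\Z$. Then $M=R^-$ or $M=M^\vee$, and the assertion again holds.

We may therefore write $x=\sum a_i(E'_i-E''_i)$ with $a_i\in k$. Since $c(x)=0$, the residue sequence gives $\xi\in H^0(\wt Y,\Omega^1(\log\tau^*E))$ with residue $a_i$ along $E_i'$ and $-a_i$ along $E_i''$. It is unique, hence anti-invariant. Locally, $\xi$ is the sum of a regular form and the corresponding combination of the $\dlog$'s of local equations. So $d\xi$ is regular and represents $\pm c_{\dR}(x)$. Thus $d\xi=b\omega$ with $b\ne0$.

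Away from $\tau^*E$, let $\theta$ be the vector field whose contraction with $\omega$ is $\xi$. It is invariant, so it descends to the smooth locus of $X$ and extends to $X$ by normality. By Cartan's formula, $\theta$ acts on $\omega^2$ by $2b\neq0$. This contradicts Lemma \ref{lem:char}, and the claim follows.

Now $H^2(Y,T_Y)=0$. Moreover, $H^1(Y,T_Y)$ is the invariant part of $H^1(\wt Y,T)$, which is dual to the anti-invariant part of $H^1(\wt Y,\Omega^1)$. By the claim, the proof of Lemma \ref{lem:KS} yields a formal lifting of $Y$ such that $M$ lifts to the induced formal lifting of $\wt Y$. All line bundles on $Y$ lift because $H^2(Y,\sO_Y)=0$. In particular, the lifting is algebraizable, and the class $2E_i'=\tau^*E_i+(E_i'-E_i'')$ lifts. By Lemma \ref{lem:tors} (1), the curve $E_i'$ lifts. Its image is a lifting of $E_i$.
\end{proof}

\subsection{Non-classical surfaces in characteristic two}
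Suppose that $p=2$ and $K_Y\sim0$. Then $h^1(\sO_Y)=1$, and $Y$ is called \emph{ordinary} or \emph{supersingular} according as $\Fr$ is bijective or zero on $H^1(Y,\sO_Y)$. Both parts of the next statement are known; for the first, see \cite{BBKW}.

\begin{prop}\label{prop:nonclassical}
If $Y$ is ordinary, then $X$ is log liftable over $W$. If $Y$ is supersingular, then $Y$ has no lifting.
\end{prop}

\begin{proof}
In the first case, the \'etale double cover is an ordinary K3 surface. Its canonical lifting is projective, and carries all line bundles and the involution (\cite{Nyg}, \cite[\S2]{LT}). The quotient lifts $Y$, and the $E_i$ lift as in the last step of Proposition \ref{prop:odd}.

In the second case, $H^1_{\text{\'et}}(Y,\Z/2\Z)=0$. The generic fiber of a lifting would be an Enriques surface, so the relative canonical bundle would have order two. This contradicts Lemma \ref{lem:tors} (2).
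\end{proof}

\subsection{Classical surfaces in characteristic two}
Suppose that $p=2$ and $K:=K_Y\not\sim0$. We use the following facts from \cite{BM3,CD}.
\begin{itemize}
\item We have $2K\sim0$, $H^1(\sO_Y)=H^2(\sO_Y)=0$ and $c_2(Y)=12$. The lattice $\Num Y$ is even and unimodular of rank ten.
\item A genus one fibration has exactly two half-fibers $F$ and $F'$, and $K\sim F-F'$. The fibers other than $2F$ and $2F'$ are called \emph{simple}.
\item A connected effective divisor which is orthogonal to all its components, and whose multiplicities are coprime, is a half-fiber or a simple fiber.
\item A nef and big divisor $P$ satisfies $h^0(P)=1+P^2/2$.
\end{itemize}
As a section of $\Omega^1_Y$, the form $\eta$ has divisorial zero locus $2A$, where $A\geq0$ is the \emph{conductrix}. By \cite[Proposition 2.8 and Lemma 3.2]{ESB}, we have:
\begin{enumerate}
\item[(A1)] $\Gamma^2<0$ whenever $0<\Gamma\le A$, and $A\cdot C\le1$ for every $(-2)$-curve $C$.
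\end{enumerate}
For a genus one fibration with half-fibers over $t=0,\infty$, we have $\eta=dt/t$. Differentiating a local equation of a simple fiber gives:
\begin{enumerate}
\item[(A2)] Let $C$ be a component of multiplicity $\mu$ of a simple fiber. If $\mu=1$, then $C\not\le A$. If $\mu$ is even, then $(\mu/2)C\le A$.
\end{enumerate}

Put $D=D(X)$. A regular $1$-form pulls back to zero on $E_i\cong\PP^1$, so it vanishes along $E_i$ as a logarithmic form. Hence
\[
E\le D\quad\text{and}\quad 2A\le D\le2A+E.
\]
For some finite subscheme $Z\subset Y$, the form $\eta$ gives an exact sequence
\begin{equation}\label{eq:eta}
0\to\sO_Y(D)\to\Omega^1_Y(\log E)\to\mathcal I_Z(K+E-D)\to0.
\end{equation}
We first show that a half-fiber in $D$ obstructs lifting.

\begin{prop}\label{prop:nec}
If $D$ contains a half-fiber $F$, then $(Y,E)$ does not lift over $W_2$.
\end{prop}

\begin{proof}
Suppose that it lifts, and consider the complex $\mathcal K=\Fr_*\Omega^\bullet_Y(\log E)\otimes\omega_Y$. By the logarithmic Deligne--Illusie theorem \cite[4.2]{DI}, the truncation $\tau_{\le1}\mathcal K$ splits. As $H^1(\omega_Y)=0$, we get
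\[
\dim\mathbb H^1(\mathcal K)=h^0(\Omega_Y^1(\log E)\otimes\omega_Y)\ge h^0(K+D).
\]
On the other hand, $\Fr^*\omega_Y\cong\sO_Y$, so $\mathcal K^i\cong\Fr_*\Omega^i_Y(\log E)$. We have $H^1(\mathcal K^0)=0$. The differential $k=H^0(\mathcal K^0)\to H^0(\mathcal K^1)$ is injective, because its kernel is $H^0(\omega_Y)=0$. Using \eqref{eq:eta}, we conclude that
\begin{equation}\label{eq:ineq}
h^0(K+D)\le h^0(\Omega^1_Y(\log E))-1=h^0(D)-1.
\end{equation}

If $D\cdot C<0$ for a curve $C$, then subtracting $C$ from $D$ changes neither $h^0(D)$ nor $h^0(K+D)$. Also $C\le D-F$, since $F$ is nef. Repeating this, we reach a nef divisor $P$ with $F\le P\le D$, and $h^0(K+P)<h^0(P)$ by \eqref{eq:ineq}. This rules out $P^2>0$.

Hence $P^2=P\cdot F=0$, and $P$ is a sum of simple fibers and half-fibers of $|2F|$. It does not contain twice a half-fiber, for then $A$ would contain that half-fiber, contrary to (A1). So $P$ is the sum of $m\ge0$ simple fibers and either $F$ or $F+F'$. In both cases $h^0(P)=m+1$, whereas $h^0(K+P)$ is $m+1$ or $m+2$ respectively. This is a contradiction.
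\end{proof}

For the converse, we use the criterion \cite[Theorem 2.3]{KN}: the pair $(Y,E)$ has a lifting if $H^2(Y,T_Y(-\log E))=H^2(Y,\sO_Y)=0$. By Serre duality, it is enough here that
\begin{equation}\label{eq:unobs}
H^0(Y,\Omega^1_Y(\log E)\otimes\omega_Y)=0.
\end{equation}

\begin{lem}\label{lem:fiber}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] If $0<\Gamma\le D$ and $\Gamma^2\ge0$, then $\Gamma$ contains a half-fiber or a simple fiber.
\item[\textup{(2)}] If $h^0(K+D)\ne0$, then $D$ contains a half-fiber or a simple fiber.
\item[\textup{(3)}] Suppose that $D$ contains no half-fiber, but contains a simple fiber $G$ of a genus one fibration $f$. Then every component of $D$ lies in a fiber of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By (A1), all components of $D$ are $(-2)$-curves. Two distinct components satisfy $C\cdot C'\le1$. Indeed, this follows from $(C+C')^2<0$ if both lie in $E$ or both lie in $A$. Otherwise we may assume that $C\le A$ and $C'\not\le A$, and then $C\cdot C'\le A\cdot C'\le1$.

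We may take $\Gamma$ minimal. By the above, it has $n\ge3$ components, counted with multiplicity. For each component $C$, minimality gives $(\Gamma-C)^2\le-2$, that is, $\Gamma^2\le2\Gamma\cdot C$. Summing over the components gives $n\Gamma^2\le2\Gamma^2$. So $\Gamma^2=0$, and $\Gamma\cdot C=0$ for each $C$. By minimality, $\Gamma$ is connected and its multiplicities are coprime.

(2): Take $D'\in|K+D|$. Removing the common part of $D$ and $D'$ leaves effective divisors $\Gamma\le D$ and $\Gamma'\sim K+\Gamma$ without common components. We have $\Gamma\ne0$ since $K$ is not effective, and $\Gamma^2=\Gamma\cdot\Gamma'\ge0$. Now apply (1).

(3): By (A2), a reduced simple fiber contained in $D$ would lie in $E$, which is impossible. So by (1), every non-zero reduced divisor contained in $D$ has negative square. In particular, the dual graph of $D$ has no cycle.

Suppose that $H$ is a horizontal component of $D$. Then $H$ meets exactly one component of $G$, with intersection number one. The multiplicity $\mu=G\cdot H$ of this component is even, because $G$ is divisible by two in $\Pic Y$. Let $\Theta$ be a component of $G$ of multiplicity one. Then $H\cdot\Theta=0$, and
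\[
(G-\Theta+H)^2=2\mu-4\ge0.
\]
By (1), $G-\Theta+H$ contains a simple fiber $G'$ of some fibration. Since $G-\Theta$ is negative definite, $H$ appears in $G'$, with multiplicity one. Now (A2) shows that $H\not\le A$, and with (A1) that $\mu/2\le A\cdot H\le1$. But $\mu=G\cdot G'$ is a positive multiple of four, since both fibers are divisible by two. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:normal}
If $A=0$, then \eqref{eq:unobs} holds.
\end{lem}

\begin{proof}
Here $D=E$, and $h^0(K+E)=0$ by Lemma \ref{lem:fiber} (2). Suppose that $\xi$ is a non-zero section of $\Omega^1_Y(\log E)\otimes\omega_Y$. By \eqref{eq:eta}, it maps to a non-zero section of $\mathcal I_Z$. Hence $Z=\emptyset$, and $\xi$ vanishes nowhere. If $s$ denotes the number of connected components of $E$, then
\[
0=c_2(\Omega^1_Y(\log E))=12+\sum_{i\le j}E_i\cdot E_j=12-r-s.
\]

\emph{Step 1: some disjoint components of $E$ have sum divisible by two.}
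Trivialize $\omega_Y=\pi^*\omega_X$ near a connected component of $E$, and let $a_i\in k$ be the residues of $\xi$ along its curves. They are not all zero, since a regular form vanishes along $E_i$ as a logarithmic form. The residue sequence gives $\sum_i a_iE_i\cdot E_j=0$ in $k$ for all $j$. So the intersection matrix of each connected component is singular modulo two, and the radical of $R/2R$ has dimension at least $s$.

As $r+s>10$, the space $R/2R$ cannot embed in the ten-dimensional non-degenerate space $\Num Y/2\Num Y$. Thus there is a non-empty set $S$ with
\[
\sum_{i\in S}E_i\in2\Num Y.
\]
Each curve indexed by $S$ meets an even number of the others. The dual graph of $E$ is a forest, so these curves are disjoint. Since $\Num Y$ is even, $|S|$ is divisible by four.

\emph{Step 2: the zeros of $\eta$.}
We now regard $\eta$ as a section of $\Omega^1_Y$. Since $Z=\emptyset$, all its zeros lie on $E$. Where $E$ is given by $x=0$, respectively by $xy=0$, we have
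\[
\eta=\alpha\,dx+x\beta\,dy,\qquad\text{respectively}\qquad\eta=y\alpha\,dx+x\beta\,dy,
\]
and $\alpha,\beta$ have no common zero. In the first case, $d\eta=0$ gives $\partial\alpha/\partial y=\beta$ along $x=0$. In the second, it gives $\alpha=\beta\ne0$ at the origin.

It follows that the zero scheme of $\eta$ is reduced, so it consists of twelve points. It also follows that $\eta|_{E_i}$ has only simple zeros as a section of the conormal bundle, which has degree two. Hence each $E_i$ passes through exactly two of the twelve points. This forces $|S|=4$.

\emph{Step 3: the canonical cover.}
The canonical double cover of $Y$ is locally given by $w^2=u$, where $\eta=du/u$. It has an $A_1$-singularity over each zero of $\eta$ and is smooth elsewhere. Its dualizing sheaf is trivial and its irregularity is zero. So its minimal resolution is a K3 surface $\tau\colon\wt Y\to Y$, with exceptional curves $e_1,\dots,e_{12}$. The lattice $N=\Pic\wt Y$ contains $\tau^*\Num Y\oplus\bigoplus\Z e_j$, and thus has rank $22$.

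By Rudakov--Shafarevich \cite{RS}, a K3 surface of Picard rank $22$ in characteristic two satisfies $x^2\in\Z$ for all $x\in N^\vee$. Any such $x$ can be written as $\frac12(\tau^*v+\sum x_je_j)$, with $v\in\Num Y$ and $x_j\in\Z$. Since $x^2=\frac12(v^2-\sum x_j^2)$, the sum $\sum x_j$ is even. Therefore $\frac12\sum_{j=1}^{12}e_j$ pairs integrally with $N^\vee$, and so lies in $N$.

On $E_i$, the function $u$ has zero differential, so it is a square. Thus $\tau^*E_i=2C_i+e_j+e_{j'}$, where $C_i$ is a curve and $e_j,e_{j'}$ lie over the two zeros of $\eta$ on $E_i$. Summing over $S$ shows that half the sum of eight of the $e_j$ lies in $N$. Hence so does half the sum $e$ of the other four.

Now $e^2=-2$, so $e$ or $-e$ is effective. Being orthogonal to the pullback of an ample divisor, it is an integral combination of the $e_j$. This is absurd.
\end{proof}

\begin{thm}\label{thm:classical}
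Let $Y$ be a classical Enriques surface in characteristic two. Then the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $X$ is log liftable over $W$.
\item[\textup{(2)}] $(Y,E)$ lifts over $W_2$.
\item[\textup{(3)}] $D(X)$ contains no half-fiber.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:nec}, it remains to prove (3) $\Rightarrow$ (1). By Lemma \ref{lem:normal}, we may assume that $A\ne0$. Then $D\ne E$, and \eqref{eq:eta} gives
\begin{equation}\label{eq:obs}
H^0(Y,\Omega^1_Y(\log E)\otimes\omega_Y)=H^0(Y,\sO_Y(K+D)).
\end{equation}
If $D$ contains no simple fiber, we are done by Lemma \ref{lem:fiber} (2). Otherwise, by Lemma \ref{lem:fiber} (3), $D$ lies in fibers of a genus one fibration $f$. Let $G_1,\dots,G_m$ be the simple fibers contained in $D$. In each $G_j$, choose a component $\Theta_j$ of multiplicity one, and put
\[
E'=\Bigl(E+\sum G_j\Bigr)_{\mathrm{red}}-\sum\Theta_j.
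\]
This is an ADE configuration, since it lies in fibers and contains the support of none.

Let $D'$ be the zero divisor of $\eta$ in $\Omega^1_Y(\log E')$. It agrees with $D$ away from the $G_j$, and does not contain $\Theta_j$ by (A2). So it lies in fibers of $f$, and contains neither a half-fiber nor a simple fiber. Applying \eqref{eq:obs} and Lemma \ref{lem:fiber} (2) to $E'$, we obtain a lifting $\cY$ of $(Y,E')$. As $E\le E'+\sum\Theta_j$, it suffices to show that each $\Theta_j$ lifts to $\cY$.

The half-fibers $F,F'$ of $f$ satisfy $h^1(F)=h^1(F')=0$, so they lift to disjoint divisors $\mathcal F,\mathcal F'$. We have $2\mathcal F\sim2\mathcal F'$, because liftings of line bundles are unique. Hence $f$ lifts to a morphism $\cY\to\PP^1_W$.

Fix $j$, and let $\cC_i$ be the liftings of the components $C_i$ of $G_j-\Theta_j$. Each $\cC_i$ is mapped onto a section of $\PP^1_W$. This section is independent of $i$, since $G_j-\Theta_j$ is connected and adjacent $\cC_i$ meet along a $W$-point. Its inverse image is a divisor
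\[
\sum m_i\cC_i+\mathcal T\qquad(m_i\ge1)
\]
with closed fiber $G_j$, where $\mathcal T$ is effective and contains no $\cC_i$. Intersecting on the generic fiber, we find that $(\sum m_iC_i)\cdot C_l\le0$ for all $l$. Therefore $\sum m_iC_i$ contains the fundamental cycle of $\bigcup C_i$, which is $G_j-\Theta_j$. It follows that the closed fiber of $\mathcal T$ is $\Theta_j$.
\end{proof}

\section{Abelian and bielliptic surfaces}\label{sec:biell}
The surfaces in this section contain no $(-2)$-curves, so $X=Y$. The abelian case is well known, and we include the short argument.

\begin{prop}\label{prop:ab}
Every abelian surface $Y$ has a lifting.
\end{prop}

\begin{proof}
It suffices to find $L\in\NS(Y)$ with $c(L)\ne0$. Indeed, we can then add $p$ times a sufficiently ample class and apply Lemma \ref{lem:KS}. Take $L\notin p\NS(Y)$, and suppose that $c(L)=0$. By (C1)--(C3), the lines $\Fil^2$ and $\Fil^2_{\mathrm{con}}$ in $H^2_{\dR}=\bigwedge^2H^1_{\dR}$ coincide. So the Hodge and conjugate filtrations of $H^1_{\dR}$ coincide, that is, $Y$ has $a$-number two. Then $Y$ is a product of elliptic curves \cite{Oort}. The two factors have intersection number one, so their Chern classes are non-zero.
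\end{proof}

Next, let $Y=(B\times C)/G$ be bielliptic or quasi-bielliptic. When $C$ is smooth, the list in \cite[Theorem 4 and p.~37]{BM2} shows that $G$ is diagonalizable except in the following cases:
\[
p=2:\ \ \Z/2\Z,\ \ \Z/2\Z\times\mu_2,\ \ \Z/4\Z,\ \ \Z/6\Z;\qquad p=3:\ \ \Z/3\Z,\ \ \Z/6\Z.
\]
In these cases, the constant group acts on $C$ fixing an origin, and $\mu_2$ acts by translations.

\begin{prop}\label{prop:biell}
The surface $Y$ has no lifting if and only if it is as in Theorem \textup{\ref{main} (4)}.
\end{prop}

\begin{proof}
Suppose first that $Y$ is as in (4) and has a lifting. Then every finite \'etale cover of $Y$ lifts, together with its covering group.

Let $C$ be smooth. Take $g\in G$ of order $n$, where $n=4$ if $p=2$, and $n=3$ if $p=3$. Its eigenvalues on $H^1(B\times C,\Q_\ell)$ are $1,1,\zeta,\zeta^{-1}$, with $\zeta$ a primitive $n$-th root of unity. The generic fiber of the lifting of $B\times C$ is geometrically an abelian surface. By the Hodge decomposition, $g$ acts on its line of global $2$-forms by a primitive $n$-th root of unity. But $W[1/p]$ contains no such root.

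Let $\alpha_p\subset G$. Then $B$ is supersingular and the identity component $G^0$ is unipotent. Consider the \'etale cover $Y'=(B\times C)/G^0$ of $Y$. The torsor $B\times C\to Y'$ is a base change of $B\to B/G^0$, so $\omega_{Y'}$ pulls back to the trivial bundle. As $G^0$ has no non-trivial character, $\omega_{Y'}$ is trivial. Moreover, $Y'$ is universally homeomorphic to $B\times\PP^1$. Hence $b_1(Y')=2$ and $H^1_{\text{\'et}}(Y',\Z/p\Z)=0$. The generic fiber of a lifting of $Y'$ is thus bielliptic, and the relative canonical bundle is a non-trivial torsion bundle. This contradicts Lemma \ref{lem:tors} (2).

Suppose now that $Y$ is not as in (4). Then $G=\Delta\times P$, with $\Delta$ diagonalizable and $P$ a constant cyclic $p$-group. If $p$ divides the order of $G$, then $B$ is ordinary and we take its canonical lifting. Otherwise we take any lifting. In both cases $G$ extends to a subgroup scheme $\Delta_W\times P$ of the lifting $\mathcal B$. It suffices to construct a flat lifting $\cC$ of $C$ together with the action of this group, for then $(\mathcal B\times\cC)/(\Delta_W\times P)$ lifts $Y$.

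Since $\Delta$ is linearly reductive, the obstructions to lifting $C$ with its $\Delta$-action lie in $\operatorname{Ext}^2(\Omega^1_C,\sO_C)^\Delta=0$ (apply \cite{Ols} to $[C/\Delta]\to B\Delta$). So there is a $\Delta_W$-equivariant lifting $\cC$. The fixed scheme of $\Delta_W$ in the smooth locus $\cC^\circ$ of $\cC/W$ is smooth over $W$ \cite[Proposition A.8.10]{CGP}. If $P$ is trivial, we are done, so assume that it is not.

If $C$ is smooth, then $p=2$ and $P$ is generated by the inversion of $C$. When $\Delta$ fixes the origin, we lift the origin to a fixed section. The inversion of $\cC$ then commutes with $\Delta_W$. When $\Delta=\mu_2$ acts by translations, we take instead the canonical lifting of $C$, with its subgroup $\mu_2$ and its inversion.

If $C$ is cuspidal, then $G(k)$ acts on its smooth locus $\mathbb A^1$ by affine transformations. So $P$ is generated by a translation of order $p$. Only translations commute with it, so $\Delta(k)$ is trivial and $\Delta=\mu_{p^a}$. Here $a\geq1$, because $Y$ is smooth and $B\times C$ is not.

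The subgroup $\mu_p$ acts through a non-zero vector field $\theta$ on $\mathbb A^1$ with $\theta^p=\theta$. It has a zero, since a constant vector field has $\theta^p=0$. The fixed scheme of $\mu_p$ is thus finite, reduced and non-empty. It is fixed by the connected group $\Delta$.

Take a fixed point $o$, and let $o'$ be its image under a generator of $P$. Both lift uniquely to fixed sections $\wt o$ and $\wt o'$. With $\wt o$ as origin, $\cC^\circ$ is canonically a group scheme acting on $\cC$ \cite[II.2.7]{DR}, and $\Delta_W$ preserves this structure. So translation by $\wt o'$ commutes with $\Delta_W$. Finally, $p\,\wt o'$ is a fixed section through $o$, hence equals $\wt o$. This translation lifts the action of $P$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We now assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:mmp} and Proposition \ref{prop:ruled}, we may assume that $X=X_0$ and $\kappa(X)=0$. Then $Y$ is minimal. By \cite{BM2}, it is a K3, Enriques, abelian, bielliptic or quasi-bielliptic surface. K3 surfaces are covered by Theorem \ref{thm:K3} and the first paragraph of Section \ref{sec:K3}. Enriques surfaces are covered by Propositions \ref{prop:odd} and \ref{prop:nonclassical} and Theorem \ref{thm:classical}. The others are covered by Propositions \ref{prop:ab} and \ref{prop:biell}.
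\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
We may assume that $X=X_0$. Suppose that $X$ satisfies (NL). Then we are in case (2). As $R$ has rank at most $21$, its discriminant is prime to $p$. So $\delta(X)=0$, and $R\otimes\Z_p$ is a unimodular orthogonal summand of $N\otimes\Z_p$. The complement has rank $\rho(X)$, whence
\[
2\sigma\le\rho(X)\le\sigma+1.
\]
Thus $\rho(X)=2$, and $R$ has rank $20$. Conversely, a negative definite configuration on a projective K3 surface in characteristic zero has at most $19$ curves.
\end{proof}

We close with three examples. In the first two, $Y$ is the supersingular K3 surface with $\sigma=1$. Let $R\subset N$ be a primitive root sublattice. Choose $h\in R^\perp$ with $h^2>0$ which is orthogonal to no root outside $R$. Up to sign and the Weyl group, $h$ is nef, and a multiple of it contracts $Y$ to a surface $X$ of Dynkin type $R$.

\begin{eg}\label{eg:one}
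Let $2<p\le19$. The discriminant form of $N$ is a non-degenerate binary form over $\FF_p$, so it represents every non-zero value. Hence it has the discriminant form of $A_{p-1}$ as an orthogonal summand. By \cite[Corollaries 1.10.2 and 1.13.3]{Nik}, $N\cong A_{p-1}\oplus T$ for some even lattice $T$. The resulting surface has a single $A_{p-1}$-singularity and $\delta(X)=1$. For $p=2$, the lattice $N$ is the sum of a hyperbolic plane and $D_4+2E_8$, and we get a surface with a single $D_4$-singularity and $\delta(X)=2$. All these surfaces satisfy (NL), although their Dynkin types occur on complex K3 surfaces.
\end{eg}

\begin{eg}\label{eg:20}
Let $p$ be odd with $p\equiv\pm2\bmod5$, and let $T$ be the lattice with Gram matrix $p\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$. Its discriminant group has an element of order five and square $2p/5\equiv\pm4/5\bmod2\Z$. So $A_4\oplus T$ has an even overlattice of index five in which $A_4$ is primitive. Adding $2E_8$ gives an even lattice of signature $(1,21)$ with discriminant group $(\Z/p\Z)^2$. It is isomorphic to $N$ by \cite{RS}. We obtain a surface of type $A_4+2E_8$ with $\delta(X)=0$ and $\rho(X)=2$. The pair $(Y,E)$ has a formal lifting by Proposition \ref{prop:lattice}, but $X$ satisfies (NL).
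\end{eg}

\begin{eg}
Let $Y$ be a classical Enriques surface in characteristic two with a half-fiber $2C+E_1+\dots+E_4$ of type $\mathrm I_0^*$. The form $\eta$ vanishes at the four points $C\cap E_i$. Since the conormal bundle of $C$ has degree two, $C$ lies in the conductrix. If $X$ is the contraction of $E_1,\dots,E_4$, then $D(X)$ contains the half-fiber. Hence this surface of type $4A_1$ satisfies (NL).
\end{eg}

\end{document}
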